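\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,youngtab,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}

\title{A dichotomy for the vanishing of higher Specht polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A higher Specht polynomial is obtained by applying a Young symmetrizer to a monomial whose exponents are given by a filling of a Young diagram. Chou, Gillespie, and Hanada raised the problem of deciding when the result is nonzero, and showed that for two columns the answer is a condition called column separability.

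We settle the problem for every set of allowed row lengths. Column separability is the exact criterion if there are at most two columns, or if all rows have the same length $p-1$ with $p$ prime. In every other case, vanishing is $\CeP$-complete, so there is no efficiently checkable criterion unless the polynomial hierarchy collapses. The same dichotomy governs the monomials in powers of the determinant. Our method also shows that, for $m\ge 2$, every rational $\mathrm{SL}_m$-invariant tensor is a multiple of a single nonplanar web if and only if $m+1$ is composite.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The coinvariant ring $R_n$ and its Garsia--Procesi quotients $R_\mu=\mathbb{C}[x_1,\ldots,x_n]/I_\mu$ \cite{GP} are the cohomology rings of the flag variety and of the Springer fibers, and they are graded representations of the symmetric group $\mathfrak{S}_n$. Ariki, Terasoma, and Yamada \cite{ATY} found a basis of $R_n$ adapted to its decomposition into irreducibles by applying Young symmetrizers to well chosen monomials. Their recipe has since been used for several related rings \cite{CH,Gillespie,GR}. Its general form is as follows.

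\begin{definition}
A \textbf{filling} $Z$ of shape $\lambda\vdash n$ places a nonnegative integer in each box of $\lambda$. For a standard Young tableau $T$ of shape $\lambda$ with row group $\mathcal{R}$ and column group $\mathcal{C}$, the \textbf{higher Specht polynomial} of $Z$ is
$$F_T^Z=\sum_{\tau\in\mathcal{C}}\sum_{\sigma\in\mathcal{R}}(-1)^\tau\,\tau\sigma\,\xx_T^Z,\qquad\text{where}\qquad \xx_T^Z=\prod_{b\in\lambda}x_{T(b)}^{Z(b)}.$$
We say that $Z$ \textbf{vanishes} if $F_T^Z=0$. This does not depend on $T$, which only names the variables.
\end{definition}

Vanishing is a real obstacle to constructing bases. Chou and Hanada \cite{CH} disproved the basis of $R_\mu$ conjectured by Gillespie and Rhoades \cite{GR} by showing that one of its elements is the zero polynomial. This led Chou, Gillespie, and Hanada \cite{CGH} to begin a general study of which fillings vanish. They call $Z$ \textbf{column-separable} if its entries can be permuted within rows so that no column has a repeated entry. Every nonvanishing filling is column-separable. They proved the converse for shapes with two columns, and observed that it fails for
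$$\young(012,012)\,.$$

We determine when such a criterion can exist, in terms of the row lengths that are allowed.

\begin{definition}
Let $L$ be a nonempty finite set of positive integers. An \textbf{$L$-filling} is a filling all of whose row lengths lie in $L$. We call $L$ \textbf{tame} if $L\subseteq\{1,2\}$ or $L=\{p-1\}$ for a prime $p$, and \textbf{wild} otherwise.
\end{definition}

Thus $\{4\}$, $\{6\}$, and $\{10\}$ are tame, while $\{3\}$, $\{8\}$, $\{1,4\}$, and $\{4,6\}$ are wild.

Call a filling of shape $\lambda$ \textbf{tight} if the entry $i-1$ occurs exactly $\lambda_i$ times for each $i$. For a tight filling we have $F_T^Z=c(Z)\,g_T$ for an integer $c(Z)$, where $g_T$ is the classical Specht polynomial (see Lemma \ref{lem:coeff}). Recall also that $\CeP$ is the class of problems that ask whether two $\#\mathsf{P}$ counts are equal. Our main result is the following.

\begin{theorem}\label{thm:main}
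Let $L$ be a nonempty finite set of positive integers.
\begin{enumerate}
\item If $L$ is tame, then an $L$-filling is nonvanishing if and only if it is column-separable, and this can be tested in polynomial time.
\item If $L$ is wild, then some column-separable $L$-fillings vanish, and deciding whether an $L$-filling vanishes is $\CeP$-complete under polynomial time many-one reductions. The problem is already $\CeP$-hard for fillings that are column-separable, tight, and have no repeated entry in any row.
\end{enumerate}
\end{theorem}

Part (2) says that the difficulty lies in the cancellation itself, and not in deciding whether there are any terms to cancel. Following the approach of Ikenmeyer, Pak, and Panova to symmetric group characters \cite{IPP}, we deduce that column separability cannot be repaired by any condition with efficiently checkable witnesses.

\begin{corollary}\label{cor:PH}
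Let $L$ be wild, and assume that the polynomial hierarchy does not collapse. Then the vanishing problem for $L$-fillings does not lie in the polynomial hierarchy, and in particular lies in neither $\mathsf{NP}$ nor $\mathsf{coNP}$. The same holds for the problem of whether $F_T^Z$ is zero in $R_n$, or in $R_\lambda$ where $\lambda$ is the shape of $Z$. Moreover, the function $|c(Z)|$ on tight $L$-fillings is not in $\#\mathsf{P}$.
\end{corollary}

In contrast, column separability is the right criterion for all shapes up to stretching. Write $kZ$ for the filling obtained by replacing each column of $Z$ with $k$ copies of itself.

\begin{theorem}\label{thm:stretch}
For any filling $Z$, the following are equivalent, and can be tested in polynomial time.
\begin{enumerate}
\item $kZ$ is nonvanishing for infinitely many $k\ge 1$.
\item $kZ$ is nonvanishing for some $k\ge 1$.
\item $kZ$ is column-separable for some $k\ge 1$.
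\end{enumerate}
\end{theorem}

\subsection{Results on determinants and invariant tensors}

For a rectangle with $m$ columns, the integers $c(Z)$ are, up to factorials, the coefficients of the $m$th power of the generic determinant. Glynn \cite{Glynn} proved that none of these is zero when $m+1$ is prime. Itoh and Shimoyoshi \cite{IS} found a zero coefficient whenever $m+1$ is composite. We show that the set of zeros is then as complicated as it can be.

\begin{corollary}\label{cor:det}
Fix $m$ with $m+1$ composite. Given a square matrix $A$ of nonnegative integers with all row and column sums $m$, it is $\CeP$-complete to decide whether $\prod y_{ij}^{a_{ij}}$ has coefficient zero in $\det(y_{ij})^m$. This remains true for matrices with entries in $\{0,1\}$.
\end{corollary}

For the $m\times m$ matrix of ones with $m$ even, the nonvanishing of this coefficient is the Alon--Tarsi conjecture on Latin squares \cite{AT,HR}. We do not resolve that conjecture. Glynn deduced it for $m=p-1$ from a statement about all matrices $A$, and Corollary \ref{cor:det} shows that no comparable description of all $A$ should be expected for any other $m$.

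Behind these results is an unconditional statement in invariant theory. A \textbf{web} is a contraction of copies of the Levi-Civita tensor of $\mathbb{C}^m$, its dual, and the identity; we do not require planarity. Classically, the $\mathrm{SL}_m$-invariant tensors are the linear combinations of webs. For most $m$, no linear combinations are needed.

\begin{theorem}\label{thm:universal}
Let $m\ge 2$ and $V=\mathbb{C}^m$. Then $m+1$ is composite if and only if, for all $a$ and $b$, every $\mathrm{SL}_m$-invariant tensor in $V^{\otimes a}\otimes (V^*)^{\otimes b}$ with rational entries is a scalar multiple of a single web.
\end{theorem}

The tame half of Theorem \ref{thm:main} is essentially known: it consists of the two column result of \cite{CGH} and a mild extension of Glynn's theorem. Theorem \ref{thm:stretch} is an application of a theorem of Duistermaat and van der Kallen \cite{DvdK}. The main new results are the wild half of Theorem \ref{thm:main} and Theorem \ref{thm:universal}. Bl\"aser, D\"orfler, and Ikenmeyer \cite{BDI} proved hardness for a related but different problem, that of evaluating at a given point the highest weight vector of a plethysm defined by a tableau.

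\subsection{Outline}
In Section \ref{sec:prelim} we translate fillings into tensor networks. Section \ref{sec:tame} treats the tame cases and proves Theorem \ref{thm:stretch}. In Section \ref{sec:proof} we prove the remaining results, assuming that certain operators on two tensor factors can be built from networks. We construct those operators in Section \ref{sec:realize}, which is where the arithmetic of the row lengths enters.

\section{Preliminaries}\label{sec:prelim}

We use French notation and number rows from the bottom. The Specht polynomial $g_T$ is the product of $x_i-x_j$ over all pairs with $i$ above $j$ in a column of $T$. The symbol $\propto$ means equality up to a nonzero scalar.

\subsection{Counting classes}
A function is in $\mathsf{GapP}$ if it is a difference of two $\#\mathsf{P}$ functions, and $\CeP$ consists of the zero sets of $\mathsf{GapP}$ functions. We use the standard $\CeP$-complete problem \cite{FFK,Wagner}: given a Boolean circuit $\Gamma$ made of NOR gates, decide whether
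$$\mathrm{gap}(\Gamma):=\sum_{x}(-1)^{\Gamma(x)}$$
is zero, where the sum is over all inputs. By Toda's theorem \cite{Toda}, the polynomial hierarchy is contained in $\mathsf{P}^{\#\mathsf{P}}$. This class is contained in $\mathsf{NP}^{\CeP}$, since one can guess and verify the answers of the oracle. So if a $\CeP$-hard problem lies in the polynomial hierarchy, then the hierarchy collapses.

\subsection{Coefficients}
For a filling $Z$, let $a_{ij}$ be the number of entries $j$ in row $i$, and write $A=(a_{ij})$ and $y^A=\prod y_{ij}^{a_{ij}}$. For a finite set $J$ of nonnegative integers, let $\Delta_J=\det(y_{ij})_{1\le i\le |J|,\,j\in J}$. The first statement below is a form of the coefficient formula in \cite{CGH}.

\begin{lemma}\label{lem:coeff}
Let $W$ be a filling of the same shape as $Z$ whose column $c$ lists a set $J_c$ in increasing order from the bottom. Then
$$[\xx_T^W]\,F_T^Z=\prod_{i,j} a_{ij}!\cdot[y^A]\prod_c\Delta_{J_c}.$$
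If $Z$ is tight, then $F_T^Z=c(Z)g_T$ for an integer $c(Z)$. If in addition $Z$ is a rectangle with $m$ columns, then $c(Z)=\prod a_{ij}!\cdot[y^A]\det(y_{ij})^m$.
\end{lemma}

\begin{proof}
The sum $\sum_{\sigma}\sigma\xx_T^Z$ is $\prod a_{ij}!$ times the sum of $\xx_T^{Z'}$ over the fillings $Z'$ with the same row contents as $Z$. Such a $Z'$ contributes to $\xx_T^W$ exactly when it is obtained from $W$ by a column permutation, and then it contributes the sign of that permutation. These contributions are the terms equal to $\pm y^A$ in the expansion of $\prod_c\Delta_{J_c}$.

Suppose $Z$ is tight and $Z'$ has no repeated entry in a column. Then $0$ occurs in every column of $Z'$, so $1$ occurs in every column of height at least $2$, and so on. Antisymmetrizing $\xx_T^{Z'}$ over the columns therefore gives $\pm g_T$. The last claim is the first formula with $J_c=\{0,1,\ldots,\ell-1\}$ for all $c$, where $\ell$ is the number of rows.
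\end{proof}

\begin{example}
The tight filling
$$Z=\young(00122222,00111112,00001122)\qquad\text{has}\qquad A=\begin{pmatrix}4&2&2\\2&5&1\\2&1&5\end{pmatrix}.$$
There are two ways to write $A$ as an unordered sum of eight permutation matrices, so $Z$ is column-separable. They give $[y^A]\det(y_{ij})^8=-\frac{8!}{3!\,2!\,2!}+\frac{8!}{4!}=0$, so $Z$ vanishes. This is a zero of the kind found in \cite{IS}.
\end{example}

\subsection{Networks}
Let $V=\mathbb{C}^m$, with orthonormal basis $e_1,\ldots,e_m$. We view a tensor in $V^{\otimes a}\otimes(V^*)^{\otimes b}$ as having $a$ \textbf{outputs} and $b$ \textbf{inputs}.

\begin{definition}
Let $\mathcal{G}$ be a set of tensors. A \textbf{$\mathcal{G}$-network} consists of finitely many vertices, each an element of $\mathcal{G}$ or the identity $I$, together with edges pairing some outputs with some inputs, and an ordering of the unpaired outputs and inputs. Its \textbf{value} is the tensor obtained by contracting along the edges. A tensor is \textbf{realizable} from $\mathcal{G}$ if it is a nonzero multiple of the value of a $\mathcal{G}$-network.
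\end{definition}

Realizable tensors are closed under tensor products, compositions, partial traces, and permutations of the factors. The definition does not allow sums.

A network is \textbf{closed} if all inputs and outputs are paired. Its value is then a number: the sum, over all colorings of the edges by $1,\ldots,m$, of the product of the corresponding entries of the vertices. We call it \textbf{colorable} if some term of this sum is nonzero. Replacing a vertex by a network that realizes it multiplies the value by a nonzero constant. It also preserves colorability, because a nonzero sum has a nonzero term. We will use these facts without comment.

On tensor powers of $V$, let $s_{ij}$ exchange factors $i$ and $j$, and let $S=s_{12}$. We write $X_j$ or $X_{ij}$ for an operator $X$ acting on the indicated factors, and $\tr_j$ for the partial trace over factor $j$. Operators that do not involve factor $j$ can be moved out of $\tr_j$ on either side. For distinct $i,j,k$ we have
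\begin{equation}\label{eq:rules}
\tr_j(1)=m,\qquad \tr_j(s_{ij}X_j)=\tr_j(X_js_{ij})=X_i,\qquad \tr_j(s_{ij}s_{kj})=s_{ik}.
\end{equation}

Set $\Sym_k=\sum_{w\in\mathfrak{S}_k}w$ and $\Alt_k=\sum_{w\in\mathfrak{S}_k}(-1)^ww$. For $r\le m$ let
$$\omega_r=\Alt_r(e_1\otimes\cdots\otimes e_r),$$
and let $\omega_r^*\in (V^*)^{\otimes r}$ have the same entries. The Levi-Civita tensor is $\epsilon=\omega_m$, so a web is an $\{\epsilon,\epsilon^*\}$-network. Joining the last $m-k$ outputs of $\epsilon$ to the last $m-k$ inputs of $\epsilon^*$ gives $(m-k)!\,\Alt_k$. Hence $\Alt_k$ is realized by a web for every $k\le m$.

\subsection{Fillings as networks}
Let $Z$ have shape $\lambda\vdash n$ with $\lambda_1\le m$. Index the factors of $V^{\otimes n}$ by the boxes, and let $\omega_\lambda=\bigotimes_i\omega_{\lambda_i}$, with one tensor for each row. Let $\mathcal{Y}$ be the group of all permutations of the boxes that preserve $Z$, and set
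$$\Alt_Z=\sum_{w\in\mathcal{Y}}(-1)^ww,\qquad N(Z)=\langle\omega_\lambda,\Alt_Z\,\omega_\lambda\rangle.$$

\begin{lemma}\label{lem:norm}
The following are equivalent: $Z$ vanishes; $N(Z)=0$; $\Alt_Z\,\omega_\lambda=0$. Moreover, the problem of deciding whether a filling vanishes is in $\CeP$.
\end{lemma}

\begin{proof}
Identify boxes with their labels in $T$, and take the monomials to be orthonormal. The stabilizer of $\xx_T^Z$ is $\mathcal{Y}$, so
$$\|F_T^Z\|^2=|\mathcal{C}|\sum_{\sigma\tau\sigma'\in\mathcal{Y}}(-1)^\tau,$$
where $\sigma,\sigma'\in\mathcal{R}$ and $\tau\in\mathcal{C}$. Next, $\omega_\lambda=\sum_{\sigma\in\mathcal{R}}(-1)^\sigma\sigma\mathbf{e}$, where the basis tensor $\mathbf{e}$ has $e_c$ in each box of column $c$. The stabilizer of $\mathbf{e}$ is $\mathcal{C}$, so
$$N(Z)=\sum_{\sigma w\sigma'\in\mathcal{C}}(-1)^{\sigma w\sigma'},$$
where $\sigma,\sigma'\in\mathcal{R}$ and $w\in\mathcal{Y}$. Inverting $\sigma$ and $\sigma'$ matches the terms of the two sums. Thus $\|F_T^Z\|^2=|\mathcal{C}|\,N(Z)$, and also $\|\Alt_Z\,\omega_\lambda\|^2=|\mathcal{Y}|\,N(Z)$. The second sum shows that $N(Z)$ is a $\mathsf{GapP}$ function.
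\end{proof}

\begin{lemma}\label{lem:dictionary}
Let $\mathcal{N}$ be a closed network with vertices $\omega_{\lambda_1},\ldots,\omega_{\lambda_\ell}$ and $\omega^*_{\lambda_1},\ldots,\omega^*_{\lambda_\ell}$. Form a tight filling $Z$ of shape $\lambda$ by placing $j-1$ in box $c$ of row $i$ if output $c$ of the $i$th unstarred vertex is joined to the $j$th starred vertex. Then:
\begin{enumerate}
\item $Z$ vanishes if and only if $\mathcal{N}$ has value zero.
\item If $\mathcal{N}$ is colorable, then $Z$ is column-separable.
\item If $\mathcal{N}$ has no parallel edges, then no row of $Z$ has a repeated entry.
\end{enumerate}
\end{lemma}

\begin{proof}
Group the boxes by their entries. Then $\Alt_Z\,\omega_\lambda$ lies in $\bigotimes_j\bigwedge^{\lambda_j}V$, in the weight space where $e_c$ occurs $\lambda'_c$ times. In this weight space $e_1$ occurs in every factor, $e_2$ occurs in every factor with $\lambda_j\ge 2$, and so on. So it is a line, spanned by the tensor $\omega'$ having $\omega_{\lambda_j}$ on the boxes with entry $j-1$. The value of $\mathcal{N}$ is
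$$\pm\langle\omega',\omega_\lambda\rangle=\pm|\mathcal{Y}|^{-1}\langle\omega',\Alt_Z\,\omega_\lambda\rangle,$$
and (1) follows from Lemma \ref{lem:norm}.

A nonzero term colors the boxes of row $i$ bijectively by $1,\ldots,\lambda_i$, and gives distinct colors to equal entries. Moving each entry to the column given by its color proves (2). Part (3) is immediate.
\end{proof}

\section{When column separability is sufficient}\label{sec:tame}

\subsection{Rectangles of width $p-1$}
For tight fillings, the following is Glynn's theorem \cite{Glynn}. Our proof uses Penrose's idea of evaluating a network in negative dimension \cite{Penrose}.

\begin{proposition}\label{prop:prime}
Let $Z$ be a filling of a rectangle with $m=p-1$ columns, where $p$ is prime. Then the following are equivalent: $Z$ is nonvanishing; $Z$ is column-separable; no entry occurs more than $m$ times in $Z$.
\end{proposition}

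\begin{proof}
Each condition implies the next, so assume the last. Then $|\mathcal{Y}|$ and $|\mathcal{R}|$ are both prime to $p$. The operator $\epsilon\otimes\epsilon^*$ is $\Alt_m$, and a permutation $\pi$ with $\mathrm{cyc}(\pi)$ cycles has trace $m^{\mathrm{cyc}(\pi)}$ on $V^{\otimes n}$. Since $m\equiv-1$ and $(-1)^\pi(-1)^{\mathrm{cyc}(\pi)}=(-1)^n$, we obtain
$$N(Z)=\sum_{w\in\mathcal{Y}}\sum_{\sigma\in\mathcal{R}}(-1)^{w\sigma}m^{\mathrm{cyc}(w\sigma)}\equiv(-1)^n|\mathcal{Y}|\,|\mathcal{R}|\not\equiv0\pmod p.$$
So $Z$ is nonvanishing by Lemma \ref{lem:norm}.
\end{proof}

\subsection{Two columns}
For completeness we include a short proof of the criterion from \cite{CGH}.

\begin{proposition}[\cite{CGH}]\label{prop:two}
A column-separable filling with at most two columns is nonvanishing.
\end{proposition}

\begin{proof}
Take $m=2$. Form a multigraph on the boxes, with an edge for each pair in the same row and an edge for each pair with the same entry. Call a proper coloring of it by $1$ and $2$ \textbf{admissible} if every box that is alone in its row has color $1$. Then $Z$ is column-separable exactly when there is an admissible coloring $\kappa$. In that case each entry occurs at most twice, so each component is a path or a cycle.

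Since $\Alt_Z\,\omega_\lambda$ is a tensor product over the components, we may assume there is only one. A cycle is covered by Proposition \ref{prop:prime} with $p=3$. For a path, the entry of $\Alt_Z\,\omega_\lambda$ at $\kappa$ is a signed count of the admissible colorings in the $\mathcal{Y}$-orbit of $\kappa$. An endpoint of the path is alone in its row or has an unrepeated entry, so it has the same color in all of them. Thus $\kappa$ is the only one, and the entry is $\pm1$.
\end{proof}

The existence of an admissible coloring can be tested in polynomial time. So Propositions \ref{prop:prime} and \ref{prop:two} prove Theorem \ref{thm:main}(1).

\subsection{Stretched fillings}
The theorem of Duistermaat and van der Kallen \cite{DvdK} states that if the Newton polytope of a complex Laurent polynomial $g$ contains the origin, then $g^k$ has nonzero constant term for some $k\ge1$. Applying it to powers of $g$ gives infinitely many such $k$.

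\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Clearly (1) implies (2) and (2) implies (3). Assume (3). After stretching and permuting within rows, we may assume that each column $c$ of $Z$ consists of distinct entries, forming a set $J_c$. Let $f=\prod_c\Delta_{J_c}$. The matrix $A$ is a sum of exponents of terms of the $\Delta_{J_c}$, one for each $c$. Newton polytopes add under multiplication, so $A$ lies in the Newton polytope of $f$. Taking $g=y^{-A}f$, we find that $[y^{kA}]f^k\ne0$ for infinitely many $k$. By Lemma \ref{lem:coeff}, this gives (1).

For the algorithm, let $d_h$ be the number of columns of height $h$. We claim that (3) holds exactly when $A=\sum_hA^{(h)}$ for nonnegative rational matrices $A^{(h)}$ whose first $h$ rows each sum to $d_h$, whose other rows are zero, and whose columns each sum to at most $d_h$. This is a linear program of polynomial size.

Given a separated arrangement of $kZ$, let $kA^{(h)}$ record the row contents of its columns of height $h$. Conversely, choose $k$ so that each $kA^{(h)}$ is integral, and view it as a bipartite multigraph on rows and entries. By K\"onig's theorem it has a proper edge coloring with $kd_h$ colors. Each color class meets all $h$ rows, and so gives a column of height $h$ with distinct entries.
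\end{proof}

\section{Proof of the wild case and of Theorem \ref{thm:universal}}\label{sec:proof}

A wild set $L$ either contains an element $m$ with $m+1$ composite, or contains two elements $r<m$ with $m\ge3$. We therefore work in one of two settings, each consisting of a set $\mathcal{G}$ of tensors on $V=\mathbb{C}^m$ and a coordinate subspace $U$ of dimension $d\ge2$.
\begin{enumerate}
\item[(I)] $m+1$ is composite, $\mathcal{G}=\{\epsilon,\epsilon^*\}$, and $U=V$.
\item[(II)] $m\ge3$ and $1\le r<m$, $\mathcal{G}=\{\epsilon,\epsilon^*,\omega_r\otimes\omega_r^*\}$, and $U$ is one of $\langle e_1,\ldots,e_r\rangle$ and $\langle e_{r+1},\ldots,e_m\rangle$, chosen to have dimension at least $m/2$.
\end{enumerate}
We regard tensors on $U$ as tensors on $V$ by extending them by zero. For an integer $k$, define
$$B(k)=1+kS\qquad\text{on }U\otimes U.$$
The following key step will be proven in Section \ref{sec:realize}.

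\begin{proposition}\label{prop:key}
In both settings, each $B(k)$ is realized by a $\mathcal{G}$-network that can be constructed in time polynomial in $|k|$.
\end{proposition}

Taking a partial trace of $B(0)$ shows that the identity of $U$ is realizable as well.

\subsection{Removing coordinate projections}
In this subsection and the next, all tensors are on $U$, whose basis we rename $e_1,\ldots,e_d$. Let $P_i$ be the orthogonal projection onto $e_i$, and for $0\le j\le d$ set
$$\mathcal{F}_j=\{B(k):k\in\mathbb{Z}\}\cup\{P_1,\ldots,P_j\}.$$
In measuring the size of a network, we write the integers $k$ in unary. Note that
\begin{equation}\label{eq:field}
\tr_2\big(B(k)\,(I\otimes P_i)\big)=I+kP_i.
\end{equation}

The projections $P_i$ are not invariant tensors, so we cannot realize them from the operators $B(k)$. We show that they may nevertheless be used freely. The idea that a large symmetric tensor can stand in for a choice of basis vector comes from the theory of quantum reference frames \cite{BRS}. We first need a case of the classical fusion procedure of Jucys (see \cite{Molev}).

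\begin{lemma}\label{lem:sym}
The operator $\Sym_k$ is realized by an $\mathcal{F}_0$-network that can be constructed in time polynomial in $k$.
\end{lemma}

\begin{proof}
Let $b_i=1+i\,s_{i,i+1}$. It suffices to show that $\Sym_k\,b_kb_{k-1}\cdots b_1\propto\Sym_{k+1}$. This is clear for $k=1$. For $k>1$, the operator $\Sym_{k-1}$ commutes with $b_k$ and is absorbed by $\Sym_k$. By induction,
$$\Sym_k\,b_kb_{k-1}\cdots b_1\ \propto\ \Sym_k\,b_k\,\Sym_{k-1}\,b_{k-1}\cdots b_1\ \propto\ \Sym_k\,b_k\,\Sym_k.$$
The right side is $k!\,\Sym_{k+1}$, because $\Sym_k\,s_{k,k+1}\,\Sym_k=(k-1)!\,(\Sym_{k+1}-\Sym_k)$.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $\mathcal{N}$ be an $\mathcal{F}_d$-network whose value $t$ is invariant under the unitary group of $U$. Then one can construct in polynomial time an $\mathcal{F}_0$-network realizing $t$. If $\mathcal{N}$ is closed and colorable, then so is the new network.
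\end{lemma}

\begin{proof}
Since $d$ is fixed, it suffices to pass from $\mathcal{F}_j$ to $\mathcal{F}_{j-1}$. Suppose that $\mathcal{N}$ is an $\mathcal{F}_j$-network with $k\ge1$ vertices $P_j$. Let $Q=\prod_{i<j}(I-P_i)$, and let $K$ be the group of unitary operators fixing $e_1,\ldots,e_{j-1}$.

Every vertex other than the $P_j$ is $K$-invariant. So replacing each $P_j$ by $gP_jg^{-1}$, for a single $g\in K$, changes the value to $g\cdot t=t$. The value depends linearly on the tensor $(gP_jg^{-1})^{\otimes k}$, so we may replace these $k$ vertices jointly by
$$\int_K(gP_jg^{-1})^{\otimes k}\,dg.$$
The $k$th symmetric power of the image of $Q$ is an irreducible representation of $K$. By Schur's lemma, the integral is therefore a positive multiple of $Q^{\otimes k}\,\Sym_k$. By \eqref{eq:field} and Lemma \ref{lem:sym}, we can realize this from $\mathcal{F}_{j-1}$ in polynomial time.

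The only nonzero entry of $P_j^{\otimes k}$ has all indices equal to $j$. That entry of $Q^{\otimes k}\,\Sym_k$ is also nonzero, so colorability is preserved.
\end{proof}

\subsection{Realizing arbitrary functions}
Here ``realizable'' means realizable from $\mathcal{F}_d$.

\begin{lemma}\label{lem:eq}
The operator $\Eq=\sum_iP_i\otimes P_i$ is realizable. If an operator $O$ on $U^{\otimes k}$ is realizable, then so is its diagonal part.
\end{lemma}

\begin{proof}
Let $\theta_i=(I-2P_i)\otimes I$, which is realizable by \eqref{eq:field}, and let $M_i=B(1)\,\theta_i\,B(1)\,\theta_i$. Each $M_i$ multiplies $e_x\otimes e_x$ by $4$. For $x\ne y$, each $M_i$ preserves the plane spanned by $e_x\otimes e_y$ and $e_y\otimes e_x$. On this plane $\theta_xS\theta_x=-S$, so $M_x=(1+S)(1-S)=0$ there. Hence $M_1\cdots M_d=4^d\,\Eq$.

The diagonal part of $O$ is $\tr_{k+1,\ldots,2k}\big((I^{\otimes k}\otimes O)\prod_{i=1}^k\Eq_{i,k+i}\big)$.
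\end{proof}

Write $[d]=\{1,\ldots,d\}$, and identify a function on $[d]^k$ with a diagonal operator on $U^{\otimes k}$. Composing operators and taking partial traces shows that we may multiply realizable functions of overlapping sets of variables, and may sum out a variable.

\begin{lemma}\label{lem:functions}
Every function $f:[d]^k\to\mathbb{Z}$ is realizable.
\end{lemma}

\begin{proof}
We start with two kinds of functions. By \eqref{eq:field}, we can attach any integer weight to one value of a variable. In particular, we can restrict a variable to any subset of $[d]$. Next, for a word $z\in[d]^l$ let $\chi_z$ be the indicator function of the rearrangements of $z$. It is realizable by Lemmas \ref{lem:sym} and \ref{lem:eq}, being proportional to the diagonal part of
$$\Sym_l\,(P_{z_1}\otimes\cdots\otimes P_{z_l})\,\Sym_l.$$
Call a variable restricted to $\{1,2\}$ a \textbf{bit}, with $2$ meaning true. Then $\chi_{(2,1,\ldots,1)}$ says that its arguments are bits and that exactly one of them is true.

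\textbf{Case 1.} Suppose $f$ is supported on $\{1,2\}^k$. Introduce a bit $u_\alpha$ for each $\alpha\in\{1,2\}^k$, and require that exactly one $u_\alpha$ is true. For each $i$, require that exactly one is true among $x_i$ and the bits $u_\alpha$ with $\alpha_i=1$. These constraints hold exactly when $u_x$ is the only true auxiliary bit. Give weight $f(\alpha)$ to the value $u_\alpha=2$, and sum out the $u_\alpha$. The result is $f$.

\textbf{Case 2.} In general, we encode each variable $x$ by bits. Introduce $y_j\in\{1,j\}$ for $2\le j\le d$, and impose $\chi_{(1,\ldots,d)}(x,y_2,\ldots,y_d)$. For each $x$ there is a unique solution, in which $y_j=1$ exactly when $x=j$. Next introduce bits $u_2,\ldots,u_d$, and variables $z_j\in\{2,j\}$ for $j\ge3$, and impose
$$\chi_{(1,2)}(y_2,u_2)\qquad\text{and}\qquad\chi_{(1,2,j)}(y_j,u_j,z_j)\quad(j\ge3).$$
Again the solution is unique, and $u_j$ is true exactly when $x=j$. These bits determine $x$. So we can apply Case 1 to $f$, viewed as a function of the bits, and then sum out all auxiliary variables.
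\end{proof}

\subsection{The wild case}
We need one more lemma in order to avoid repeated entries in rows.

\begin{lemma}\label{lem:simple}
The identity of $V$ is realized by a web with no identity vertices and no parallel edges.
\end{lemma}

\begin{proof}
Choose a prime $p>m$, and let $\det$ be the generic determinant of size $p-1$. By Proposition \ref{prop:prime} and Lemma \ref{lem:coeff}, the product of all the variables occurs in $\det^{p-1}=\det^m\cdot\det^{p-1-m}$. So some squarefree monomial occurs in $\det^m$. Its exponent matrix describes a closed web without parallel edges, whose value is nonzero by Lemmas \ref{lem:coeff} and \ref{lem:dictionary}. Cutting one edge gives an operator on $V$ that commutes with $\mathrm{SL}_m$ and has nonzero trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Membership in $\CeP$ is Lemma \ref{lem:norm}. For hardness, choose a setting (I) with $m\in L$ or (II) with $r,m\in L$, and let $\Gamma$ be a NOR circuit.

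Take one tensor factor $U$ for each input and each gate of $\Gamma$. Multiply together the functions that restrict each variable to be a bit, the indicator function of correctness for each gate, and the function that gives weight $-1$ to a true output. The trace of this product is a closed network with value $\mathrm{gap}(\Gamma)$. It is colorable, since any evaluation of $\Gamma$ gives a nonzero term.

The functions used come from a fixed finite list. We apply Lemma \ref{lem:functions}, then Lemma \ref{lem:frame}, and then Proposition \ref{prop:key}. This produces in polynomial time a colorable closed $\mathcal{G}$-network whose value is a nonzero constant times $\mathrm{gap}(\Gamma)$.

Split each vertex $\omega_r\otimes\omega_r^*$ into its two factors. Suppress the identity vertices, and discard any loops without vertices, each of which contributes a factor $m$. Then insert a new copy of the web from Lemma \ref{lem:simple} into every edge, which removes all parallel edges. There are equally many vertices $\omega_r$ and $\omega_r^*$. Since the network is closed, there are also equally many vertices $\epsilon$ and $\epsilon^*$.

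Lemma \ref{lem:dictionary} now gives a tight, column-separable $L$-filling with no repeated entry in any row, which vanishes if and only if $\mathrm{gap}(\Gamma)=0$. In particular, any circuit with gap zero gives a column-separable filling that vanishes.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:PH} and \ref{cor:det}]
The first statement of Corollary \ref{cor:PH} follows from $\CeP$-hardness. If $|c(Z)|$ were in $\#\mathsf{P}$, then vanishing of tight $L$-fillings would be in $\mathsf{coNP}$, which gives the last statement.

For the quotient rings, Bergeron and Garsia \cite{BG} showed that $f\in I_\lambda$ if and only if $f(\partial)$ annihilates every Specht polynomial of shape $\lambda$. Since $g_T(\partial)g_T>0$, the polynomial $g_T$ is nonzero in $R_\lambda$, and hence in $R_n$. So for tight $Z$, the polynomial $F_T^Z=c(Z)g_T$ is zero in either ring exactly when $Z$ vanishes.

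Corollary \ref{cor:det} is the case $L=\{m\}$ of Theorem \ref{thm:main}(2), combined with Lemma \ref{lem:coeff}.
\end{proof}

\subsection{Invariant tensors}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
If $m+1$ is prime, then every closed web has nonzero value, by Proposition \ref{prop:prime} and Lemma \ref{lem:dictionary}. The invariant operator $t=m-S$ is nonzero and has $\tr(tS)=m^2-m^2=0$. So it is not a multiple of a web.

Now let $m+1$ be composite, and let $t\in V^{\otimes a}\otimes(V^*)^{\otimes b}$ be nonzero, rational, and invariant. The action of the center of $\mathrm{SL}_m$ shows that $m$ divides $a-b$. Tensoring with $\epsilon$ or $\epsilon^*$ can be undone by a contraction, so we may assume $a=b=k$. Then $t$ is an operator on $V^{\otimes k}$ that commutes with $\mathrm{GL}_m$.

In particular $t$ commutes with the diagonal matrices. So its entry $t(y,x)$ is zero unless the word $y$ is a rearrangement of $x$, in which case $\Sym_k(y,x)\ne0$. After scaling $t$, we can therefore write $t(y,x)=f(y,x)\,\Sym_k(y,x)$ for some $f:[m]^{2k}\to\mathbb{Z}$. In other words,
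$$t=\tr_{k+1,\ldots,2k}\Big(f\cdot(\Sym_k\otimes I^{\otimes k})\cdot\prod_{i=1}^k\Eq_{i,k+i}\Big).$$
By Lemmas \ref{lem:sym}, \ref{lem:eq}, and \ref{lem:functions}, $t$ is realizable from $\mathcal{F}_m$. By Lemma \ref{lem:frame} and Proposition \ref{prop:key} in setting (I), it is realized by a web.
\end{proof}

\section{Realizing the operators $B(k)$}\label{sec:realize}

We now prove Proposition \ref{prop:key}. Setting (I) splits into the cases $m\ge5$ and $m=3$. Throughout, ``realizable'' means realizable from $\mathcal{G}$. We write $\eta_{ij}=1-s_{ij}$, which is realizable because it is $\Alt_2$ on factors $i$ and $j$.

\subsection{Rectangles with $m\ge5$}
Let $h=m+1\ge6$ be composite. Define $v_1:V\to V^{\otimes h}$ by $v_1(u)=u\otimes\epsilon$. Set $v_i=(-1)^ww\,v_1$ for any $w\in\mathfrak{S}_h$ with $w(1)=i$; this is well defined because $\epsilon$ is antisymmetric. Then
$$(-1)^ww\,v_i=v_{w(i)}\qquad\text{and}\qquad v_1+\cdots+v_h=0,$$
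the second identity holding because $\bigwedge^hV=0$. Call $x\in\mathbb{Q}^h$ \textbf{reachable} if $\sum x_iv_i$ is realizable. The vector $(1,0,\ldots,0)$ is reachable, and the following moves preserve reachability:
\begin{itemize}
\item permuting the coordinates, scaling by a nonzero number, or adding a constant to all coordinates;
\item \textbf{averaging} over a proper subset $J\subset[h]$, that is, replacing the coordinates in $J$ by their mean.
\end{itemize}
Indeed, averaging amounts to composing with the antisymmetrizer on the factors in $J$, and $|J|\le m$. It adds two vertices to the web, and the other moves add none. Write
$$[a,b]=(a,-a,b,-b,0,\ldots,0).$$

The next lemma is the only place where we use that $h$ is composite. Averaging along the lines of an array is a familiar device in finite time consensus; see \cite{LLAS}.

\begin{lemma}\label{lem:start}
The vector $[1,0]$ is reachable.
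\end{lemma}

\begin{proof}
Write $h=st$ with $s,t\ge2$. Arrange the coordinates of $(1,0,\ldots,0)$ in $s$ rows of length $t$, with the $1$ in the first row and column. Average over the first column, so that its entries become $1/s$. Then average over the union of all rows but the first, so that their entries become $1/h$. Subtracting $1/h$ and scaling by $h$ leaves $(t-1,-1,\ldots,-1)$ in the first row and zeros elsewhere.

Now average the entry $t-1$ with $t-2$ of the zeros. This leaves $t-1$ entries equal to $1$ and $t-1$ entries equal to $-1$. Averaging $t-2$ pairs of opposite entries and permuting gives $[1,0]$.
\end{proof}

\begin{example}
For $h=6$, with $s=3$ and $t=2$, the steps are
$$\begin{pmatrix}1&0\\0&0\\0&0\end{pmatrix}\to\begin{pmatrix}1/3&0\\1/3&0\\1/3&0\end{pmatrix}\to\begin{pmatrix}1/3&0\\1/6&1/6\\1/6&1/6\end{pmatrix}\to\begin{pmatrix}1&-1\\0&0\\0&0\end{pmatrix}.$$
\end{example}

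\begin{lemma}\label{lem:euclid}
For integers $a,b$ not both zero, $[a,b]$ can be reached in $O(|a|+|b|)$ moves.
\end{lemma}

\begin{proof}
Permutations take $[a,b]$ to $[b,a]$ and to $[-a,b]$. Averaging over $\{3,5\}$ and $\{4,6\}$ takes it to
$$(a,-a,b/2,-b/2,b/2,-b/2,0,\ldots,0).$$
From here, averaging over $\{5,6\}$ gives $[a,b/2]\propto[2a,b]$, so either parameter can be doubled. If we instead average over $\{1,5\}$ and $\{2,6\}$, and then over $\{5,6\}$, we obtain $[a/2+b/4,\,b/2]$. Combining these operations gives
$$[a,b]\to[a,2b]\to[(a+b)/2,\,b]\to[a+b,\,b].$$
Starting from $[1,0]$ and running the subtractive Euclidean algorithm backwards, we reach any coprime pair in $O(|a|+|b|)$ moves. The general case follows by scaling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in setting (I) with $m\ge5$]
Permute $[a,b]$ to $(a,b,-a,-b,0,\ldots,0)$. Average over the last $m-1$ coordinates, subtract their common value, and scale by $m-1$. The result is $(ma+b,\,a+mb,\,0,\ldots,0)$. For $a=m+k$ and $b=-1-mk$, this is $(m^2-1)(1,-k,0,\ldots,0)$. Thus
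$$v_1-kv_2=(1+ks_{12})\,v_1$$
is realized by a web with $O(|k|+1)$ vertices. Joining its last $m-1$ outputs to the last $m-1$ inputs of $\epsilon^*$ turns $v_1$ into $(m-1)!\,I\otimes I$, and so realizes $B(k)$.
\end{proof}

\subsection{Rectangles with $m=3$}
When $h=4$ there is no room for the moves of Lemma \ref{lem:euclid}, and we use a different network. For operators $X,Y$ on $V\otimes V$, define
$$G(X,Y)=\tr_{3,4}\big(\eta_{14}\,X_{23}\,\eta_{24}\,Y_{13}\,\eta_{34}\big).$$
This is bilinear, and it is realizable whenever $X$ and $Y$ are.

\begin{lemma}\label{lem:G}
For $m=3$ we have $G(1,1)=2+2S$, $G(1,S)=G(S,1)=3-S$, and $G(S,S)=0$.
\end{lemma}

\begin{proof}
We expand and use \eqref{eq:rules}. The middle column below is $\tr_3(X_{23}\,\eta_{24}\,Y_{13}\,\eta_{34})$. The last column is obtained from it by multiplying on the left by $\eta_{14}$ and applying $\tr_4$.
$$\begin{array}{c|l|l}
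(X,Y)&\text{after }\tr_3&\text{after }\tr_4\\\hline
(1,1)&2\eta_{24}&2(3-1-1+S)=2+2S\\
(1,S)&\eta_{24}\eta_{14}&4-(1-2S+3S)=3-S\\
(S,1)&1-2s_{24}+3s_{24}=1+s_{24}&3-1+1-S=3-S\\
(S,S)&s_{12}-2s_{24}s_{14}+3s_{24}s_{14}=s_{12}+s_{24}s_{14}&2S+S-3S=0
\end{array}$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in setting (I) with $m=3$]
Let $E(\rho)=\frac{\rho+1}{2}+\frac{\rho-1}{2}S$. This operator acts by $\rho$ on symmetric tensors and by $1$ on antisymmetric tensors. We also set $E(\infty)=1+S$. The operators $E(0)\propto1-S$ and $E(1)=1$ are realizable. So are $1+S$ and $E(1/2)\propto3-S$, by Lemma \ref{lem:G}. The same lemma gives
\begin{equation}\label{eq:G}
G\big(E(\rho),1+S\big)=(4\rho+1)+S.
\end{equation}

Consider the operations
$$X\mapsto SX\qquad\text{and}\qquad X\mapsto G\big(S\,E(1/2)\,X,\,1+S\big).$$
Both are invertible linear maps on the span of $1$ and $S$, and each adds a bounded number of vertices to a web realizing $X$. Up to scalars, they act on the parameter of $E(\rho)$ by $\nu(\rho)=-\rho$ and $\gamma(\rho)=1-1/\rho$ respectively. Since $\gamma^2(\rho)=1/(1-\rho)$, we have
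$$\gamma\nu\gamma^2(\rho)=2-\rho.$$
Using the maps $\rho\mapsto-\rho$ and $\rho\mapsto2-\rho$, and starting from $0$ or $1$, we realize $E(j)$ for any integer $j$ with $O(|j|+1)$ vertices. Finally, \eqref{eq:G} with $\rho=(k-1)/4$ gives
$$S\cdot G\big(E(k-1)\,E(1/2)^2,\,1+S\big)=1+kS,$$
as desired.
\end{proof}

\subsection{Two different row lengths}
We now work in setting (II). Let $\Pi$ be the orthogonal projection onto $U$, let $\Pi'=I-\Pi$, and let $d'=m-d\ge1$.

Both $\Pi$ and $\Pi'$ are realizable. Indeed, joining $r-1$ outputs of $\omega_r\otimes\omega_r^*$ to the corresponding inputs gives $(r-1)!$ times the projection onto $\langle e_1,\ldots,e_r\rangle$. The operator $u\mapsto(I\otimes\omega_r^*)\,\Alt_{r+1}(u\otimes\omega_r)$ is $r!^2$ times the complementary projection. Write
$$D(\alpha,\beta)=\alpha\Pi+\beta\Pi'.$$

\begin{lemma}\label{lem:diag}
For each integer $j$, the operator $D(1,j/d')$ is realized by a network with $O(|j|+1)$ vertices.
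\end{lemma}

\begin{proof}
Join the last $m-1$ outputs of $\epsilon$, in order, to the last $m-1$ inputs of $\epsilon^*$. On these edges place two operators $X$ and $Y$, together with $d-2$ copies of $\Pi$ and $d'-1$ copies of $\Pi'$. Call the resulting operator $H(X,Y)$.

If $X$ and $Y$ are diagonal, then so is $H(X,Y)$. Its entry at $e_i$ is a sum over the bijective colorings of the $m-1$ edges by the colors other than $i$, with no signs. If $e_i\in U$, then exactly one of $X$ and $Y$ receives a color from $U$. Otherwise both do. Counting the colorings gives
$$H\big(D(\alpha,\beta),D(\alpha',\beta')\big)=(d-1)!\,(d'-1)!\ D\big(d'(\alpha\beta'+\beta\alpha'),\ d\alpha\alpha'\big).$$
In particular $H(D(\alpha,\beta),\Pi)\propto D(d'\beta,d\alpha)$, and therefore
$$H\big(H(D(1,x),D(1,y)),\Pi\big)\propto D(1,x+y).$$

So the set $\mathcal{X}$ of rational $x$ with $D(1,x)$ realizable is closed under addition, and each addition costs a bounded number of vertices. It contains $0$ and $1$, and hence $d$. Since $H(D(1,d),\Pi)\propto D(1,1/d')$, it contains $1/d'$.

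It remains to find a negative element. Let $q=m^2-3m+3$. By \eqref{eq:rules},
$$\tr_{3,4}(\eta_{13}\eta_{34}\eta_{24})=\tr_4\big((m-2+s_{14})(1-s_{24})\big)=q-S.$$
Multiplying by $S$, we see that $qS-1$ is realizable, and hence so is
$$\tr_2\big((qS-1)(I\otimes\Pi')\big)=q\Pi'-d'I=D(-d',\,q-d').$$
Thus $-(q-d')/d'\in\mathcal{X}$. Since $m\ge3$ we have $q\ge m>d'$, so adding copies of $1/d'$ shows that $-1/d'\in\mathcal{X}$. The lemma follows by repeatedly adding $1/d'$ or $-1/d'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} in setting (II)]
Let $X=D\big(1,(k+2-d)/d'\big)$, which is realizable by Lemma \ref{lem:diag}. Then $X$ is the identity on $U$ and $\tr X=k+2$. By \eqref{eq:rules},
$$\tr_3(\eta_{13}\,X_3\,\eta_{23})=\tr X-X_1-X_2+X_1S.$$
Composing with $\Pi\otimes\Pi$ gives $k+S$ on $U\otimes U$, and multiplying by $S$ gives $B(k)$.
\end{proof}

In all three cases the construction is explicit and takes $O(|k|+1)$ steps. This proves Proposition \ref{prop:key}, and completes the proofs of Theorems \ref{thm:main} and \ref{thm:universal}.

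\begin{thebibliography}{LLAS}

\bibitem[AT]{AT} N. Alon and M. Tarsi, \textit{Colorings and orientations of graphs}, Combinatorica \textbf{12} (1992), 125--134.

\bibitem[ATY]{ATY} S. Ariki, T. Terasoma, and H.-F. Yamada, \textit{Higher Specht polynomials}, Hiroshima Math. J. \textbf{27} (1997), 177--188.

\bibitem[BRS]{BRS} S. Bartlett, T. Rudolph, and R. Spekkens, \textit{Reference frames, superselection rules, and quantum information}, Rev. Mod. Phys. \textbf{79} (2007), 555--609.

\bibitem[BG]{BG} N. Bergeron and A. Garsia, \textit{On certain spaces of harmonic polynomials}, Contemp. Math. \textbf{138} (1992), 51--86.

\bibitem[BDI]{BDI} M. Bl\"aser, J. D\"orfler, and C. Ikenmeyer, \textit{On the complexity of evaluating highest weight vectors}, arXiv:2002.11594.

\bibitem[CGH]{CGH} R. Chou, M. Gillespie, and M. Hanada, \textit{Nonvanishing higher Specht polynomials and a construction for three row and hook shape Garsia--Procesi modules}, arXiv:2609.12255.

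\bibitem[CH]{CH} R. Chou and M. Hanada, \textit{Representation theoretic bases for the $\Delta$-Springer module}, arXiv:2509.24252.

\bibitem[DvdK]{DvdK} J. J. Duistermaat and W. van der Kallen, \textit{Constant terms in powers of a Laurent polynomial}, Indag. Math. \textbf{9} (1998), 221--231.

\bibitem[FFK]{FFK} S. Fenner, L. Fortnow, and S. Kurtz, \textit{Gap-definable counting classes}, J. Comput. System Sci. \textbf{48} (1994), 116--148.

\bibitem[GP]{GP} A. Garsia and C. Procesi, \textit{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[Gi]{Gillespie} M. Gillespie, \textit{Higher Specht polynomials under the diagonal action}, arXiv:2402.05221.

\bibitem[GR]{GR} M. Gillespie and B. Rhoades, \textit{Higher Specht bases for generalizations of the coinvariant ring}, arXiv:2005.02110.

\bibitem[Gl]{Glynn} D. Glynn, \textit{The conjectures of Alon--Tarsi and Rota in dimension prime minus one}, SIAM J. Discrete Math. \textbf{24} (2010), 394--399.

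\bibitem[HR]{HR} R. Huang and G.-C. Rota, \textit{On the relations of various conjectures on Latin squares and straightening coefficients}, Discrete Math. \textbf{128} (1994), 225--236.

\bibitem[IPP]{IPP} C. Ikenmeyer, I. Pak, and G. Panova, \textit{Positivity of the symmetric group characters is as hard as the polynomial time hierarchy}, arXiv:2207.05423.

\bibitem[IS]{IS} M. Itoh and J. Shimoyoshi, \textit{A condition for the existence of zero coefficients in the powers of the determinant polynomial}, arXiv:2104.00838.

\bibitem[LLAS]{LLAS} Y. Liu, B. Li, B. Anderson, and G. Shi, \textit{Clique gossiping}, arXiv:1706.02540.

\bibitem[M]{Molev} A. Molev, \textit{On the fusion procedure for the symmetric group}, Rep. Math. Phys. \textbf{61} (2008), 181--188.

\bibitem[P]{Penrose} R. Penrose, \textit{Applications of negative dimensional tensors}, Combinatorial Mathematics and its Applications, Academic Press, 1971, 221--244.

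\bibitem[T]{Toda} S. Toda, \textit{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. \textbf{20} (1991), 865--877.

\bibitem[W]{Wagner} K. Wagner, \textit{The complexity of combinatorial problems with succinct input representation}, Acta Inform. \textbf{23} (1986), 325--356.

\end{thebibliography}

\end{document}
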